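# A short proof of the representation formula for very contrasted conductivity inhomogeneities of low volume fraction

Claude

*Autonomous unpublished manuscript*

Capdeboscq and Ong [4] found the leading term of the change in a voltage potential caused by small inclusions of arbitrary shape and unbounded contrast. We give a short proof of their theorem, for Dirichlet and for Neumann data. It rests on one div–curl statement, which we prove by integrating over parallel hyperplanes. The proof also weakens the hypotheses. In dimension two, no integrability beyond $L^1$ is needed.

## 1. The general framework

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. The conductivities $\gamma_0\in W^{2,d}_{\rm loc}(\mathbb R^d;\mathbb R^{d\times d})$ and $\gamma_n\in L^\infty(\Omega;\mathbb R^{d\times d})$ are symmetric. Each is uniformly positive definite, with bounds that may depend on $n$. For $n\geq0$, the potential $u_n\in H^1(\Omega)$ solves either

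$$\operatorname{div}(\gamma_n\nabla u_n)=0\ \text{ in }\Omega,\qquad u_n=g\ \text{ on }\partial\Omega, \tag{1.1}$$

with $g\in H^{1/2}(\partial\Omega)$, or

$$\operatorname{div}(\gamma_n\nabla u_n)=0\ \text{ in }\Omega,\qquad \gamma_n\nabla u_n\cdot \mathbf n=h\ \text{ on }\partial\Omega,\qquad \int_{\partial\Omega}u_n=0, \tag{1.2}$$

with $h\in H^{-1/2}(\partial\Omega)$ of mean zero. Matrices carry the Frobenius norm and are ordered as quadratic forms. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $p'$ for the conjugate exponent, and $C$ for constants independent of $n$.

**Definition 1.** For measurable inclusion sets $A_n,B_n\subset\Omega$, put

$$d_n=(\gamma_n+\gamma_0\gamma_n^{-1}\gamma_0)1_{A_n\cup B_n},\qquad \varepsilon_n=\|d_n\|_1 .$$

**Assumptions.**

1. The closure $S$ of $\bigcup_n(A_n\cup B_n)$ is contained in $\Omega$.
2. We have $0<\varepsilon_n\le1$ and $\varepsilon_n\to0$.
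3. The sets $A_n$ and $B_n$ are disjoint, $\gamma_n\ge\gamma_0$ on $A_n$, $\gamma_n\le\gamma_0$ on $B_n$, and $\gamma_n=\gamma_0$ elsewhere.
4. One of the following holds.
   - (a) $\|d_n\|_{L^{d-1}(A_n)}\to0$.
   - (b) For some $p>\frac d2$ and $\tau<\frac1{d-1}$, we have $\limsup_n\|d_n\|_{L^p(A_n)}<\infty$ and $\operatorname{dist}(A_n,B_n)>\|d_n\|_{L^1(A_n)}^\tau$ for all $n$.

**Remark 2.** Let $d_n'=(\gamma_n-\gamma_0)\gamma_n^{-1}(\gamma_n-\gamma_0)$. On the inclusions $d_n=d_n'+2\gamma_0$. Together with Definition 1, this gives

$$0\le d_n'\le d_n,\qquad |\gamma_0|,\,|\gamma_n|\le|d_n|,\qquad |\gamma_n^{-1}|\le C|d_n|\qquad\text{on }A_n\cup B_n. \tag{1.3}$$

In particular $|A_n\cup B_n|\le C\varepsilon_n$.

**Remark 3.** The alternatives allowed in [4] are 4(b) and the following three:

- $A_n=\emptyset$;
- $d_n$ is bounded in $L^p(A_n)$ for some $p>d$;
- $d=2$ and $d_n$ is bounded in $L^p(B_n)$ for some $p>2$.

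Each of these three implies 4(a). Indeed, by Hölder's inequality a bound in $L^p(A_n)$ with $p>d-1$ is enough, and for $d=2$ condition 4(a) follows from assumption 2.

Let $G$ and $N$ be the Green and Neumann functions of the background. Both solve $\operatorname{div}_x(\gamma_0\nabla_x\,\cdot\,)=\delta_y$. On $\partial\Omega$, the function $G(\cdot,y)$ vanishes, while $N(\cdot,y)$ has mean zero and conormal derivative $1/|\partial\Omega|$. The symbol $\rightharpoonup$ denotes weak* convergence of measures on $\overline\Omega$.

**Theorem 4.** *Under assumptions 1–4 there are a subsequence, a probability measure $\mu$ on $S$, and symmetric matrix fields $D,W\in L^\infty(\mu)$ such that*

$$\varepsilon_n^{-1}|d_n|\rightharpoonup\mu,\qquad \varepsilon_n^{-1}(\gamma_n-\gamma_0)\rightharpoonup D\mu,\qquad 0\le W\le\kappa I_d\quad\mu\text{-a.e.} \tag{1.4}$$

*Here $\kappa=1$ in general, and $\kappa=1/\sqrt d$ if $\gamma_0$ and the $\gamma_n$ are isotropic.*

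*Let $M=D-W$, and let $\Gamma=G$ for problem (1.1) and $\Gamma=N$ for problem (1.2). For every compact set $Y\subset\overline\Omega\setminus S$ and every $y\in Y$,*

$$u_n(y)-u_0(y)=\varepsilon_n\int_\Omega M(x)\nabla u_0(x)\cdot\nabla_x\Gamma(x,y)\,d\mu(x)+r_n(y),$$

*where $\varepsilon_n^{-1}\sup_Y|r_n|\to0$ uniformly for $\|g\|_{H^{1/2}}\le1$, respectively $\|h\|_{H^{-1/2}}\le1$.*

**Remark 5.** In [4] the inclusions lie in an open set $K\Subset\Omega$, and $y$ ranges over $\overline{\Omega\setminus K}$. The proof there uses that $\nabla_xG(x,y)$ is bounded for such $y$ and for $x$ in the inclusions, so it is understood that $S\subset K$. Taking $Y=\overline{\Omega\setminus K}$ then gives the theorem of [4]. The condition $S\subset K$ cannot be omitted from that statement. Balls shrinking to a point $y_0\in\partial K$ give $\mu=\delta_{y_0}$, and the formula at $y_0$ would involve the undefined quantity $\nabla_xG(y_0,y_0)$.

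For bounded contrast the formula is due to Capdeboscq and Vogelius [5], who studied pointwise bounds on the tensor in [6]. Expansions uniform in the contrast are known for diametrically small inclusions [11] and for thin ones [7]. The proof in [4] handles its alternatives by an interpolated Aubin–Nitsche estimate, by stream functions, and by Stampacchia's iteration. It also compares boundary conditions in a separate lemma, and obtains the symmetry and the bounds from results in [5, 6].

We keep the limit measure, the correctors and the use of duality from [5], and the weight $d_n$ and the energy bound from [4]. The rest comes from one truncation, in the manner of Stampacchia, and from Proposition 9, a variant of the div–curl lemma of Murat and Tartar [10]. Gaining a dimension by applying Sobolev's inequality on hypersurfaces is a known idea. Briane and Casado-Díaz [3], following De Giorgi and Manfredi, used spheres in this way to prove a div–curl lemma; see also Bella and Schäffner [1], and [2] for the planar case. Testing only with functions of one variable is the Cramér–Wold device. No result of these papers is assumed below.

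**Example 6.** Let $d=2$ and $\gamma_0=I_2$. Take for $A_n$ and $B_n$ two adjacent strips of fixed length and width $1/n$, with conductivities $n/\ln n$ and $(\ln n)/n$. Then $\varepsilon_n$ is of order $1/\ln n$, so Theorem 4 applies. None of the alternatives of [4] holds, since $d_n$ is unbounded in $L^p(A_n)$ and in $L^p(B_n)$ for every $p>1$.

We use two classical facts about the background operator. Note that $\gamma_0\in W^{1,r}(\Omega)$ for every $r<\infty$.

**(R) Interior regularity** [8, Chapters 8 and 9]. Let $O$ be open with $S\subset O\subset\Omega$, and let $d<r<\infty$. If $u\in H^1_{\rm loc}(O)$ and $\operatorname{div}(\gamma_0\nabla u)=f\in L^r(O)$, then $u\in C^1(O)$ and
$$\|\nabla u\|_{C^{0,1-d/r}(S)}\le C\big(\|u\|_{L^1(O)}+\|f\|_{L^r(O)}\big).$$

**(G) Green's formula.** The functions $\Gamma(\cdot,y)$, $y\in\overline\Omega$, are bounded in $L^1(\Omega)$ and solve the homogeneous equation away from $y$. Let $P\in L^2$ vanish outside $S$, and let $w\in H^1(\Omega)$ solve $\operatorname{div}(\gamma_0\nabla w+P)=0$ with the boundary conditions of (1.1) or (1.2) and zero data. Then $w$ is continuous on $\overline\Omega\setminus S$, and there
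$$w(y)=\int_\Omega P\cdot\nabla_x\Gamma(x,y)\,dx.$$
This is the dual form of the De Giorgi–Stampacchia estimates up to a Lipschitz boundary; see [9], and [12] for the Neumann estimates.

**Definition 7.** For $v$ of class $C^1$ near $S$, let $w_n[v]$ be the unique function in $H^1_0(\Omega)$ for which

$$\sigma_n[v]=\gamma_n\nabla w_n[v]+(\gamma_n-\gamma_0)\nabla v$$

is divergence free in $\Omega$. Set

$$P_n[v]=(\gamma_n-\gamma_0)\nabla(v+w_n[v]),\qquad E_n(w)=\int_\Omega\gamma_n\nabla w\cdot\nabla w .$$

Thus $\sigma_n[v]=\gamma_0\nabla w_n[v]+P_n[v]$. The correctors are $w_n^i=w_n[x_i]$.

**Lemma 8.** *Let $w=w_n[v]$, $\sigma=\sigma_n[v]$ and $P=P_n[v]$. Then*

$$E_n(w)+\int_\Omega\gamma_n^{-1}\sigma\cdot\sigma\le\varepsilon_n\|\nabla v\|_{C(S)}^2,\qquad \|P\|_1\le3\varepsilon_n\|\nabla v\|_{C(S)}.$$

*The same bounds hold in problem (1.2) for $v=u_0$ and $w=u_n-u_0$, with $\sigma$ and $P$ given by the same formulae.*

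For sequences in $L^1(\Omega)$, write $f_n\approx f_n'$ when $\varepsilon_n^{-1}(f_n-f_n')\rightharpoonup0$. This relation is preserved under multiplication by a function in $C(\overline\Omega)$. The main step is the following.

**Proposition 9.** *For all $u,v\in C^\infty(\mathbb R^d)$, we have $\sigma_n[u]\cdot\nabla w_n[v]\approx0$.*

It yields the tensor and all its properties.

**Proposition 10.** *There are a subsequence, a probability measure $\mu$ on $S$, and symmetric $D,W\in L^\infty(\mu)$ satisfying (1.4), such that*

$$\varepsilon_n^{-1}P_n[v]\rightharpoonup (D-W)\nabla v\,\mu\qquad\text{for all }v\in C^\infty(\mathbb R^d).$$

*End of the proof of Theorem 4.* For $v$ of class $C^1$ near $S$ and $\Psi\in C(S;\mathbb R^d)$, set

$$R_n(v,\Psi)=\varepsilon_n^{-1}\int_S P_n[v]\cdot\Psi\,dx-\int_S M\nabla v\cdot\Psi\,d\mu .$$

By Lemma 8, these bilinear forms satisfy $|R_n(v,\Psi)|\le C\|\nabla v\|_{C(S)}\|\Psi\|_{C(S)}$. By Proposition 10 they tend to zero for smooth $v$, and hence, by mollification, for every $v$. Being equicontinuous, they tend to zero uniformly when $\nabla v$ and $\Psi$ range over relatively compact subsets of $C(S;\mathbb R^d)$.

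By (R), (G) and the Arzelà–Ascoli theorem, the fields $\nabla u_0$ with data in the unit ball form such a subset. So do the fields $\nabla_x\Gamma(\cdot,y)$ with $y\in Y\cup\partial\Omega$. Moreover, (G) gives

$$u_n(y)-u_0(y)=\int_S(\gamma_n-\gamma_0)\nabla u_n\cdot\nabla_x\Gamma(x,y)\,dx. \tag{1.5}$$

In the Dirichlet case $(\gamma_n-\gamma_0)\nabla u_n=P_n[u_0]$. Hence $r_n(y)=\varepsilon_nR_n(u_0,\nabla_xG(\cdot,y))$, which proves the claim.

In the Neumann case we view $u_n$ as a Dirichlet solution. Let $v_n$ solve $\operatorname{div}(\gamma_0\nabla v_n)=0$ with the same trace as $u_n$. Then $u_n=v_n+w_n[v_n]$, so $(\gamma_n-\gamma_0)\nabla u_n=P_n[v_n]$. By (1.5) and Lemma 8, $|u_n-u_0|\le C\varepsilon_n$ on $\partial\Omega$. The maximum principle and (R) give $\|\nabla(v_n-u_0)\|_{C(S)}\le C\varepsilon_n$, and therefore $\|P_n[v_n]-P_n[u_0]\|_1\le C\varepsilon_n^2$. Thus

$$r_n(y)=\varepsilon_nR_n(u_0,\nabla_xN(\cdot,y))+O(\varepsilon_n^2),$$

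uniformly in $y$ and $h$. ∎

Section 2 contains the a priori estimates, Section 3 the proof of Proposition 9, and Section 4 that of Proposition 10.

## 2. Proof of Lemma 8 and a priori estimates

*Proof of Lemma 8.* Since $(\gamma_n-\gamma_0)\nabla v=\sigma-\gamma_n\nabla w$, we have pointwise

$$\gamma_n\nabla w\cdot\nabla w+\gamma_n^{-1}\sigma\cdot\sigma=d_n'\nabla v\cdot\nabla v+2\,\sigma\cdot\nabla w. \tag{2.1}$$

In both cases $w$ is an admissible test function, so $\int_\Omega\sigma\cdot\nabla w=0$. Integrating (2.1) and using (1.3) gives the first bound. For the second, $|\gamma_n-\gamma_0|\le2|d_n|$, and by Cauchy–Schwarz

$$\|(\gamma_n-\gamma_0)\nabla w\|_1\le\|d_n'\|_1^{1/2}E_n(w)^{1/2}\le\varepsilon_n\|\nabla v\|_{C(S)}.\qquad∎$$

Next we replace $w_n[v]$ by a bounded function, at a negligible cost in energy. From now on, constants may depend on the fixed smooth functions $u$ and $v$.

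**Lemma 11.** *For $v\in C^\infty(\mathbb R^d)$ there are $z_n\in H_0^1(\Omega)$ such that, for every $q\in(1,\frac d{d-1})$,*

$$\|z_n\|_\infty\le C,\qquad\|z_n\|_q\le C\varepsilon_n,\qquad E_n(w_n[v]-z_n)=o(\varepsilon_n).$$

*In particular $E_n(z_n)\le C\varepsilon_n$ and $\|z_n\|_2^2=o(\varepsilon_n)$.*

*Proof.* Write $w_n=w_n[v]$. Given $f\in L^{q'}(\Omega)$, let $\psi\in H_0^1(\Omega)$ solve $\operatorname{div}(\gamma_0\nabla\psi)=f$. Since $q'>d$, Lemma 8 and (R) give

$$\int_\Omega fw_n=-\int_\Omega\gamma_0\nabla w_n\cdot\nabla\psi=\int_SP_n[v]\cdot\nabla\psi\le C\varepsilon_n\|f\|_{q'} .$$

Hence $\|w_n\|_q\le C\varepsilon_n$.

Let $T$ be the projection of $\mathbb R$ onto $[-L,L]$, where $L=\|v\|_\infty+1$. Put

$$z_n=T(v+w_n)-v,\qquad k_n=w_n-z_n.$$

Then $z_n,k_n\in H^1_0(\Omega)$, $|z_n|\le\min(2L,|w_n|)$ and $|k_n|\le|w_n|1_{\{|w_n|>1\}}$. At almost every point, $\nabla k_n$ equals either $0$ or $\nabla(v+w_n)$. Testing the divergence-free field $\sigma_n[v]=\gamma_n\nabla(v+w_n)-\gamma_0\nabla v$ with $k_n$ therefore gives

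$$E_n(k_n)=\int_\Omega\gamma_0\nabla v\cdot\nabla k_n\le\|w_n\|_q\,\big\|\operatorname{div}(\gamma_0\nabla v)\,1_{\{|w_n|>1\}}\big\|_{q'} .$$

This is $o(\varepsilon_n)$, because the measure of $\{|w_n|>1\}$ tends to zero. Finally, the bound on $E_n(z_n)$ follows from Lemma 8, and $\|z_n\|_2^2\le C\|z_n\|_q^q\le C\varepsilon_n^q$ since $q<2$. ∎

## 3. Proof of Proposition 9

Let $z_n$ be given by Lemma 11, and extend all integrands by zero outside $\Omega$. For a fixed unit vector $e$, let $H_s=\{x:x\cdot e=s\}$. Only a bounded interval of values of $s$ matters. Assumption 4 is used only in the next lemma.

**Lemma 12.** *The functions $m_n(s)=\varepsilon_n^{-1}\int_{H_s}|\gamma_n|z_n^2$ satisfy $\int_{\mathbb R} m_n^{1/2}\,ds\to0$.*

*Proof of Proposition 9.* Write $\sigma_n=\sigma_n[u]$. By Cauchy–Schwarz and Lemmas 8 and 11,

$$\|\sigma_n\cdot\nabla(w_n[v]-z_n)\|_1=o(\varepsilon_n),$$

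and $\nu_n=\varepsilon_n^{-1}\sigma_n\cdot\nabla z_n$ is bounded in $L^1(\Omega)$. We must show that $\nu_n\rightharpoonup0$.

The exponentials $\exp(\xi\cdot x)$ span a dense subspace of $C(\overline\Omega)$, by the Stone–Weierstrass theorem. It therefore suffices to test $\nu_n$ against functions $\Phi(x\cdot e)$, with $\Phi$ smooth and $|e|=1$. As $\sigma_n$ is divergence free and $\Phi(x\cdot e)z_n\in H_0^1(\Omega)$,

$$\int_\Omega\Phi(x\cdot e)\,\nu_n\,dx=-\int_{\mathbb R}\Phi'J_n\,ds,\qquad\text{where }J_n(s)=\varepsilon_n^{-1}\int_{H_s}z_n\,\sigma_n\cdot e. \tag{3.1}$$

Taking $\Phi(s)=\int_{-\infty}^s\theta$ with $\theta\in C_c^\infty(\mathbb R)$ gives $|\int\theta J_n|\le\|\nu_n\|_1\int|\theta|$. Hence $|J_n|\le C$ almost everywhere.

By Cauchy–Schwarz, $J_n^2\le b_nm_n$, where $b_n(s)=\varepsilon_n^{-1}\int_{H_s}\gamma_n^{-1}\sigma_n\cdot\sigma_n$. Lemma 8 gives $\int b_n\le C$. By Hölder's inequality and Lemma 12,

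$$\int_{\mathbb R}|J_n|\le C\int_{\mathbb R}|J_n|^{2/3}\le C\Big(\int_{\mathbb R} b_n\Big)^{1/3}\Big(\int_{\mathbb R} m_n^{1/2}\Big)^{2/3}\longrightarrow0 .$$

Thus (3.1) tends to zero. ∎

We turn to Lemma 12. Outside $A_n$ we have $\gamma_n\le\gamma_0$, so

$$\int_{\Omega\setminus A_n}|\gamma_n|z_n^2\le C\|z_n\|_2^2=o(\varepsilon_n).$$

By Cauchy–Schwarz in $s$, this part of $m_n$ is negligible. It remains to prove

$$\int_{\mathbb R}\Big(\int_{H_s\cap A_n}|d_n|z_n^2\Big)^{1/2}ds=o(\varepsilon_n^{1/2}). \tag{3.2}$$

### 3.1. The arbitrarily mixed case

Assume 4(a). By (1.3) and Lemma 11,

$$\int_\Omega|z_n||\nabla z_n|\le E_n(z_n)^{1/2}\Big(\int_\Omega|\gamma_n^{-1}|z_n^2\Big)^{1/2}\le C\varepsilon_n^{1/2}\big(\|z_n\|_2^2+\varepsilon_n\|z_n\|_\infty^2\big)^{1/2}\le C\varepsilon_n .$$

For almost every $s$, the function $z_n^2$ lies in $W^{1,1}(H_s)$ and has compact support. Sobolev's inequality in dimension $d-1$ bounds its norm in $L^{(d-1)'}(H_s)$ by $C\int_{H_s}|z_n||\nabla z_n|$. For $d=2$ this norm is the supremum norm. By Hölder's inequality,

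$$\int_{H_s\cap A_n}|d_n|z_n^2\le C\,\|d_n\|_{L^{d-1}(H_s\cap A_n)}\int_{H_s}|z_n||\nabla z_n| .$$

Take square roots, integrate in $s$, and apply Cauchy–Schwarz and Hölder's inequality. The left side of (3.2) is then at most $C\|d_n\|_{L^{d-1}(A_n)}^{1/2}\,\varepsilon_n^{1/2}$, which is $o(\varepsilon_n^{1/2})$. ∎

### 3.2. The separated case

Assume 4(b). We show that $\int_{A_n}|d_n|z_n^2=o(\varepsilon_n)$, which implies (3.2) by Cauchy–Schwarz.

Let $a_n=\|d_n\|_{L^1(A_n)}$, which we may suppose positive. Since $a_n\le\varepsilon_n\le1$, we may increase $\tau$ and assume $0<\tau<\frac1{d-1}$. Then $\delta_n=a_n^\tau\to0$. Choose $q\in(1,\frac d{d-1})$ with $q>\tau d$.

For $x\in A_n$, the ball of centre $x$ and radius $\delta_n$ does not meet $B_n$. Let $\bar z_n(x)$ be the mean of $|z_n|$ over this ball. The potential estimate [8, Lemma 7.16] gives, for almost every $x\in A_n$,

$$|z_n(x)|\le\bar z_n(x)+C\,(\rho_n*f_n)(x),$$

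where $\rho_n(x)=|x|^{1-d}1_{\{|x|<\delta_n\}}$ and $f_n=|\nabla z_n|1_{\Omega\setminus B_n}$.

By Lemma 11, we have both $\bar z_n\le C$ and $\bar z_n\le C\delta_n^{-d/q}\varepsilon_n$. Multiplying these bounds,

$$\int_{A_n}|d_n|\bar z_n^2\le C\,a_n^{1-\tau d/q}\,\varepsilon_n=o(\varepsilon_n).$$

Outside $B_n$ we have $\gamma_n\ge\gamma_0$, so $\|f_n\|_2^2\le CE_n(z_n)\le C\varepsilon_n$. Since $2p>d$, the function $|x|^{1-d}$ is locally in $L^{(2p)'}$, so $\rho_n\to0$ in $L^{(2p)'}(\mathbb R^d)$. The inequalities of Hölder and Young give

$$\int_{A_n}|d_n|(\rho_n*f_n)^2\le\|d_n\|_{L^p(A_n)}\|\rho_n*f_n\|_{2p'}^2\le C\|\rho_n\|_{L^{(2p)'}(\mathbb R^d)}^2\|f_n\|_2^2=o(\varepsilon_n).$$

This completes the proof of Lemma 12. ∎

## 4. Properties of the polarisation tensor $M$

*Proof of Proposition 10.* By (1.3) and Lemma 8, the three sequences below are bounded in $L^1(\Omega)$. Extract a subsequence along which

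$$\varepsilon_n^{-1}|d_n|\rightharpoonup\mu,\qquad\varepsilon_n^{-1}(\gamma_n-\gamma_0)\rightharpoonup\mathcal D,\qquad\varepsilon_n^{-1}\gamma_n\nabla w_n^i\cdot\nabla w_n^j\rightharpoonup\mathcal W_{ij}.$$

Then $\mu$ is a probability measure on $S$, and $\mathcal D$ and $\mathcal W$ are symmetric. As $|\gamma_n-\gamma_0|\le2|d_n|$, we have $\mathcal D=D\mu$ with $D\in L^\infty(\mu)$.

For $\zeta\in\mathbb R^d$ take $v=\zeta\cdot x$, so that $w_n[v]=\sum_i\zeta_iw_n^i$. We have $d_n'\zeta\cdot\zeta\le d_n\zeta\cdot\zeta\le\kappa|d_n||\zeta|^2$, where the isotropic value of $\kappa$ comes from $|I_d|=\sqrt d$. Hence (2.1) gives

$$0\le\gamma_n\nabla w_n[v]\cdot\nabla w_n[v]\le\kappa|d_n||\zeta|^2+2\,\sigma_n[v]\cdot\nabla w_n[v].$$

Dividing by $\varepsilon_n$ and using Proposition 9, we find $0\le\mathcal W\zeta\cdot\zeta\le\kappa|\zeta|^2\mu$. By the Radon–Nikodym theorem, $\mathcal W=W\mu$ with $0\le W\le\kappa I_d$. This proves (1.4).

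For smooth $u$ and $v$, Proposition 9 reads

$$(\gamma_0-\gamma_n)\nabla w_n[v]\cdot\nabla u\approx\gamma_n\nabla w_n[u]\cdot\nabla w_n[v]. \tag{4.1}$$

The right side is symmetric in $u$ and $v$. We use this symmetry for the pair $(x_i,v)$, and then (4.1) for the pairs $(x_j,x_i)$:

$$(\gamma_0-\gamma_n)\nabla w_n[v]\cdot e_i\approx(\gamma_0-\gamma_n)\nabla w_n^i\cdot\nabla v\approx\sum_j\big(\gamma_n\nabla w_n^i\cdot\nabla w_n^j\big)\,\partial_jv .$$

Therefore $\varepsilon_n^{-1}(\gamma_0-\gamma_n)\nabla w_n[v]\rightharpoonup W\nabla v\,\mu$. Subtracting this from $\varepsilon_n^{-1}(\gamma_n-\gamma_0)\nabla v\rightharpoonup D\nabla v\,\mu$ gives $\varepsilon_n^{-1}P_n[v]\rightharpoonup(D-W)\nabla v\,\mu$. ∎

**Remark 13.** By (4.1), $W_{ij}\,\mu$ is also the limit of $\varepsilon_n^{-1}\nabla w_n^i\cdot(\gamma_0-\gamma_n)e_j$. So $W$ and $M$ are exactly the tensors defined in [4].
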